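\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{booktabs,float}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathsf T}

\title{Beyond the spectral Tur\'an threshold:\\ Sharp bounds for generalized books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph above the Tur\'an threshold contains many copies of $K_{r+1}$ through a single $K_r$. Let $bk_r(G)$ be the largest number of such copies. Li, Liu and Zhang showed that $bk_r(G)=\Omega_r(\sqrt m)$ whenever $G$ has $m$ edges and its spectral radius satisfies $\lambda^2>(1-\frac1r)2m$. The optimal constant was recently found for $r=2$. In this paper, we determine it for every $r\ge3$.
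\begin{itemize}
\item We prove that every such graph satisfies
$bk_r(G)\ge\lambda-\frac{r-1}{r+1}\cdot\frac{2m}{\lambda}>\frac{\lambda}{r+1}$.
The constant $\frac1{r+1}$ is optimal. For odd $r$, the first bound is attained at every rational value of $\lambda^2/2m$ between $1-\frac1r$ and $1-\frac1{r+1}$.

\item We show that a graph on $n\ge r^2$ vertices with more edges, or larger spectral radius, than the Tur\'an graph $T_{n,r}$ has $bk_r(G)>\frac{r-1}{r(r+1)}n$. This is sharp, and it extends the $n/6$ theorem of Edwards and of Khad\v{z}iivanov and Nikiforov to all cliques.

\item We obtain stability versions of both results, with linear error terms.
\end{itemize}
All three results come from a structural dichotomy, which we prove by subtracting a quadratic penalty from the Motzkin--Straus form.
\end{abstract}

\section{Introduction}

This paper concerns the size of the books that appear once a graph passes a Tur\'an-type threshold. The letters $n$, $m$ and $\lambda=\lambda(G)$ stand for the order, the size and the adjacency spectral radius of a graph $G$, and $T_{n,r}$ is the $r$-partite Tur\'an graph.

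Nosal's theorem says that a graph with $\lambda>\sqrt m$, now called a \textbf{Nosal} graph, contains a triangle. For larger cliques, Wilf \cite{Wil} and Nikiforov \cite{Nik02} proved, respectively, that every $K_{r+1}$-free graph satisfies
\begin{equation}\label{eq:WN}
\lambda\le\Big(1-\frac1r\Big)n
\qquad\text{and}\qquad
\lambda^2\le\Big(1-\frac1r\Big)2m .
\end{equation}
If $r\ge3$ and there are no isolated vertices, then only the regular complete $r$-partite graphs attain the second bound \cite{Nik06}. Among the $K_{r+1}$-free graphs of order $n$, the graph $T_{n,r}$ is the only one with the most edges, by Tur\'an's theorem, and the only one with the largest spectral radius \cite{Nik07}.

\subsection{Books and generalized books}

The \emph{booksize} $bk(G)$ is the largest number of triangles on one edge. Edwards (unpublished) and Khad\v{z}iivanov and Nikiforov \cite{KN} proved that $m>n^2/4$ forces $bk(G)>n/6$; see also \cite{BN05}. Li, Liu and Zhang \cite{LLZ} found the correct order of magnitude for Nosal graphs by showing $bk(G)>\frac1{144}\sqrt m$, with $\frac1{24}$ in the published version, and they asked whether the right constant is $\frac13$. Zhai, Li and Lou \cite{ZLL} reached $\frac19$, and Chen, Li and Tang \cite{CLT} reached $\frac14$. Zhao, You, Zeng and Zhang \cite{ZYZZ} then answered the question by proving $bk(G)\ge\lambda/3$. Their bound was refined as follows.

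\begin{theorem}[Li--Liu--Ning \cite{LLN}]\label{thm:LLN}
If $G$ has no isolated vertices, is not complete bipartite, and satisfies $\lambda\ge\sqrt m$, then $bk(G)\ge\lambda-\frac{2m}{3\lambda}$.
\end{theorem}

The \emph{generalized book} $B_{r,k}=K_r\vee I_k$ consists of $k$ copies of $K_{r+1}$ through one $K_r$. We write $bk_r(G)$ for the largest number of common neighbours of an $r$-clique of $G$, with $bk_r(G)=0$ if there is no $r$-clique. Thus $bk_2(G)=bk(G)$. The following theorem settled a conjecture of Li, Liu and Feng \cite{LLF}.

\begin{theorem}[Li--Liu--Zhang \cite{LLZ}]\label{thm:LLZ}
If $r\ge2$ and $\lambda^2>(1-\frac1r)2m$, then $bk_r(G)=\Omega_r(\sqrt m)$.
\end{theorem}

Its proof passes through a theorem of Erd\H{o}s \cite{Erd} on cliques sharing an edge, for which the best constant is unknown when $r\ge3$. As far as we know, the best constant for $bk_r$ has not been determined for any $r\ge3$, even under the stronger hypothesis $m>(1-\frac1r)\frac{n^2}2$. Our main result determines it.

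\begin{theorem}\label{thm:main}
Let $r\ge3$, and let $G$ be an $m$-edge graph without isolated vertices such that $\lambda^2\ge(1-\frac1r)2m$. Unless $G$ is a regular complete $r$-partite graph,
\begin{equation}\label{eq:main}
bk_r(G)\ \ge\ \lambda-\frac{r-1}{r+1}\cdot\frac{2m}{\lambda}\ \ge\ \frac{\lambda}{r+1}\ \ge\ \frac1{r+1}\sqrt{\Big(1-\frac1r\Big)2m}.
\end{equation}
Infinitely many graphs attain equality throughout. Moreover, there are infinitely many graphs with $\lambda^2>(1-\frac1r)2m$ for which $bk_r(G)$ exceeds the last term by less than $1$.
\end{theorem}

Together with Theorem \ref{thm:LLN}, this gives one sharp formula for all $r\ge2$. We characterize equality in the first inequality of \eqref{eq:main} in Proposition \ref{prop:equality}. For odd $r$, it occurs at every rational value of $\lambda^2/2m$ in $[1-\frac1r,1-\frac1{r+1}]$. Above this interval the next bound is stronger; its case $r=2$ is due to Li, Liu and Ning \cite{LLN}.

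\begin{theorem}\label{thm:dense}
For $r\ge2$, every graph with $m\ge1$ edges satisfies
\[ bk_r(G)\ge r\lambda-(r-1)\frac{2m}{\lambda}. \]
Equality holds for all regular complete multipartite graphs with at least $r$ parts.
\end{theorem}

\subsection{Graphs of given order and a structural dichotomy}

Zhai and Lin \cite{ZL} asked whether $\lambda(G)>\lambda(T_{n,2})$ already forces $bk(G)>n/6$, and this was confirmed in \cite{LLN}. We extend both this result and the original $n/6$ theorem to every $r$.

\begin{theorem}\label{thm:order}
Let $r\ge2$ and $n\ge r^2$. If $G\ne T_{n,r}$ is an $n$-vertex graph with $e(G)\ge e(T_{n,r})$ or $\lambda(G)\ge\lambda(T_{n,r})$, then
\[ bk_r(G)\ge\max\Big\{\frac{r-1}{r(r+1)}\,n,\ \ \lambda-\frac{r-1}{r+1}\,n\Big\}. \]
If $e(G)>e(T_{n,r})$ or $\lambda(G)>\lambda(T_{n,r})$, then $bk_r(G)\ge\lfloor\frac{r-1}{r(r+1)}n\rfloor+1$, and this is attained for infinitely many $n$.
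\end{theorem}

Theorems \ref{thm:main} and \ref{thm:order} are consequences of a statement that needs no lower bound on $\lambda$. It says that a graph can fail the book bound only if it has a $K_{r+1}$-free induced subgraph of large spectral radius.

\begin{theorem}\label{thm:dichotomy}
Let $G$ be a graph with $n$ vertices and $m\ge1$ edges. Suppose that $r\ge2$ and $\ell=n$, or that $r\ge3$ and $\ell=2m/\lambda$. Put
\[ \beta=\lambda-\frac{r-1}{r+1}\,\ell. \]
Then at least one of the following is true:
\begin{itemize}
\item[\rm(a)] $bk_r(G)\ge\beta$;
\item[\rm(b)] $G$ has a $K_{r+1}$-free induced subgraph $H$ with $\lambda(H)\ge(r+1)\beta$.
\end{itemize}
\end{theorem}

In the remaining case, $r=2$ and $\ell=2m/\lambda$, the statement is false; see Example \ref{ex:r2}.

\subsection{Applications and our approach}

Theorem \ref{thm:dichotomy} remains informative slightly below the thresholds in \eqref{eq:WN}, where it yields stability results with linear error terms. Our bounds also make explicit how large $m$ must be in the conjecture of Li, Liu and Feng, and how large $n$ must be for $T_{n,r}$ to be the unique extremal graph for a generalized book. These consequences are given in Section \ref{sec:app}.

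\paragraph{Our approach.}
The proofs for $r=2$ in \cite{ZYZZ,LLN} are Perron-weighted forms of a double count over all triangles that goes back to \cite{KN,BN05}. We work with a single clique instead. We maximize $\bm y^{\T}A\bm y-b\|\bm y\|^2$ over all probability vectors $\bm y$, where $b\ge bk_r(G)$. For $b=0$ this is the programme of Motzkin and Straus \cite{MS}. Diagonal perturbations of it, with the opposite sign, were used by Bomze \cite{Bom} for the maximum clique problem. If the support of a maximizer contains a $K_{r+1}$, we add up the optimality conditions over a heaviest one. The penalty then cancels the contribution of the books, so the maximum is at most $\frac{r-1}{r+1}$ (Lemma \ref{lem:upper}).

It remains to bound the maximum from below in terms of $\lambda$ and $m$. When $b=0$, Nikiforov \cite{Nik02} does this by squaring the entries of the Perron vector. To control the penalty as well, we cut the Perron vector at a suitable height. The part above the cut is our test vector, and the part below it is used to count edges (Lemma \ref{lem:lower}).

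\paragraph{Organization.}
Section \ref{sec:main} contains the constructions and the proofs of Theorems \ref{thm:main} and \ref{thm:dichotomy}. Theorems \ref{thm:dense} and \ref{thm:order} are proved in Section \ref{sec:order}. Section \ref{sec:app} gives the applications, and Section \ref{sec:end} lists what remains open.

\paragraph{Notation.}
Graphs are finite and simple. For $G=(V,E)$, the adjacency matrix is $A$, its eigenvalues are $\lambda=\lambda_1\ge\dots\ge\lambda_n$, and $\bm x$ is a nonnegative unit eigenvector for $\lambda$. We use $N(v)$ for the neighbourhood of $v$, $I_k$ for the edgeless graph on $k$ vertices, and $\vee$ for the join. For $\bm y\in\mathbb R^V$ and $S\subseteq V$, put $y(S)=\sum_{v\in S}y_v$. A \emph{probability vector} is a nonnegative vector with $y(V)=1$, and $\|\cdot\|$ is the Euclidean norm. We abbreviate
\[ \theta=\frac{r-1}{r+1},\qquad c=1-\frac1r-\theta=\frac{r-1}{r(r+1)}. \]

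\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dichotomy}}\label{sec:main}

We begin with three constructions that establish sharpness. The first is a blow-up of a product of complete graphs. Such graphs are familiar from the study of ordinary books; see \cite{EFG,BN05,LLN}.

\begin{example}\label{ex:product}
Let $r\ge2$, $q\ge r^2$ and $t\ge1$. Arrange disjoint sets $V_{ij}$ of size $t$ in an array with $r+1$ rows and $q$ columns. In the graph $G_{q,t}$, two vertices are adjacent when they lie in different rows and in different columns. This graph is regular, with
\[ n=\frac{2m}{\lambda}=(r+1)qt,\qquad \lambda=r(q-1)t. \]
The common neighbourhood of an $r$-clique consists of $q-r$ sets in the remaining row. Hence
\[ bk_r(G_{q,t})=(q-r)t=\lambda-\theta n. \]
The condition $q\ge r^2$ is equivalent to $\lambda^2\ge(1-\frac1r)2m$. For $q=r^2$ we have $\lambda=(1-\frac1r)n$, and all four terms in \eqref{eq:main} equal $cn$.
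\end{example}

\begin{example}\label{ex:strict}
Let $t\ge2$. In $G_{r^2,t}$, add one vertex to each of $V_{11},V_{22}$ and remove one from each of $V_{12},V_{21}$. Call the new graph $G$. The vector of part sizes is now $t\bm1+\bm u$, where $\bm u\perp\bm1$ and $\|\bm u\|^2=4$. All row and column sums of $\bm u$ vanish, so $M\bm u=\bm u$ for the adjacency matrix $M$ of $G_{r^2,1}$. Therefore
\[ 2m=(t\bm1+\bm u)^{\T}M(t\bm1+\bm u)=\Big(1-\frac1r\Big)n^2+4. \]
Thus $e(G)=e(T_{n,r})+2$, and $\lambda\ge2m/n$ gives $\lambda>\lambda(T_{n,r})$ and $\lambda^2>(1-\frac1r)2m$. Each row has at most one enlarged set, so
\[ bk_r(G)\le cn+1<\frac1{r+1}\sqrt{\Big(1-\frac1r\Big)2m}+1. \]
\end{example}

\begin{example}\label{ex:join}
Let $r=2k-1\ge3$, let $F$ be a $d$-regular triangle-free graph on $h$ vertices with $d\ge1$, and let $G$ be the join of $k$ copies of $F$. Then $G$ is regular, with $n=kh$ and $\lambda=(k-1)h+d$. An $r$-clique takes one vertex from one copy of $F$ and an edge from every other copy, so
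\[ bk_r(G)=d=\lambda-\theta n. \]
With $F$ bipartite, $d/h$ can be any rational number in $[\frac{r-1}{2r},\frac12]$. Correspondingly, $\lambda^2/2m=\lambda/n$ takes every rational value in $[1-\frac1r,1-\frac1{r+1}]$.
\end{example}

Theorem \ref{thm:main} follows quickly from Theorem \ref{thm:dichotomy}, which is proved in the next three subsections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last two inequalities in \eqref{eq:main} are restatements of the hypothesis on $\lambda$. If the first one fails, then Theorem \ref{thm:dichotomy} with $\ell=2m/\lambda$ gives a $K_{r+1}$-free induced subgraph $H$ with $\lambda(H)\ge(r+1)\beta\ge\lambda$. By \eqref{eq:WN},
\[ \Big(1-\frac1r\Big)2e(H)\ge\lambda(H)^2\ge\lambda^2\ge\Big(1-\frac1r\Big)2m. \]
So $e(H)=m$, and $H=G$ because $G$ has no isolated vertices. Thus $G$ is $K_{r+1}$-free and attains the second bound in \eqref{eq:WN}, which makes it a regular complete $r$-partite graph. Examples \ref{ex:product} and \ref{ex:strict} give the two assertions on sharpness.
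\end{proof}

\subsection{A penalized Lagrangian}

For a real number $b\ge0$, define
\[ L_b(G)=\max\big\{\bm y^{\T}A\bm y-b\|\bm y\|^2:\ \bm y\text{ is a probability vector on }V\big\}. \]

\begin{lemma}[See \cite{MS}]\label{lem:MS}
If the support of a probability vector $\bm y$ induces a $K_{r+1}$-free graph, then $\bm y^{\T}A\bm y\le1-\frac1r$.
\end{lemma}

The next lemma is the link between $L_b$ and books.

\begin{lemma}\label{lem:upper}
Let $r\ge2$ and $b\ge bk_r(G)$. If $L_b(G)>\theta$, then $G$ has a $K_{r+1}$-free induced subgraph $H$ with $\lambda(H)>(r+1)b$.
\end{lemma}

\begin{proof}
Let $\bm y$ attain $L=L_b(G)$, let $U$ be its support, and put $H=G[U]$. A small amount of weight can be moved in either direction between two vertices of $U$, so the partial derivative $2\big(y(N(v))-by_v\big)$ has the same value at all $v\in U$. Averaging with the weights $y_v$ identifies this value, and we get
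\begin{equation}\label{eq:KKT}
y(N(v))=L+by_v\qquad\text{for every }v\in U.
\end{equation}

Suppose that $H$ contains an $(r+1)$-clique, and choose such a clique $Q$ with $y(Q)$ maximum. For $v\in Q$, let $P_v$ be the set of common neighbours of $Q\setminus\{v\}$ in $G$. Then $|P_v|\le b$. Every $u\in P_v$ has $y_u\le y_v$, since otherwise $u\in U$ and replacing $v$ by $u$ gives a heavier clique of $H$. Consequently,
\begin{equation}\label{eq:swap}
y(P_v)\le by_v\qquad\text{for every }v\in Q.
\end{equation}
Next, every vertex $u\in V$, whether or not it lies in $Q$, satisfies
\begin{equation}\label{eq:count}
|N(u)\cap Q|\le r-1+|\{v\in Q:u\in P_v\}|.
\end{equation}
Indeed, the last term equals $0$, $1$ or $r+1$ according as $u$ has at most $r-1$, exactly $r$, or $r+1$ neighbours in $Q$. Multiply \eqref{eq:count} by $y_u$ and sum over $u$. With \eqref{eq:KKT} and \eqref{eq:swap}, this yields
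\[ (r+1)L+b\,y(Q)=\sum_{v\in Q}y(N(v))\le r-1+\sum_{v\in Q}y(P_v)\le r-1+b\,y(Q). \]
Hence $L\le\theta$, contrary to the assumption. So $H$ is $K_{r+1}$-free.

Put $\rho=\bm y^{\T}A\bm y$. Then $0<\rho\le1-\frac1r$ by Lemma \ref{lem:MS}, and $\rho\le\lambda(H)\|\bm y\|^2$. In particular $\lambda(H)>0$, and
\[ \frac{r-1}{r+1}<\rho-b\|\bm y\|^2\le\rho\Big(1-\frac b{\lambda(H)}\Big). \]
It follows that $1-b/\lambda(H)>\frac r{r+1}$, that is, $\lambda(H)>(r+1)b$.
\end{proof}

\subsection{Cutting the Perron vector}

For $b=0$, the following lemma is the inequality $L_0(G)\ge\lambda^2/2m$ that underlies the second bound in \eqref{eq:WN}.

\begin{lemma}\label{lem:lower}
Let $G$ have $m\ge1$ edges, and let $0\le b\le\lambda-|\lambda_n|$. Then
\[ L_b(G)\ge\frac{\lambda(\lambda-b)}{2m}. \]
If equality holds, $b<\lambda-|\lambda_n|$, and $G$ has no isolated vertices, then $G$ is regular.
\end{lemma}

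\begin{proof}
Put $s=\lambda-b$. Then $s\ge|\lambda_n|>0$, so $A+sI$ is positive semidefinite. For $\alpha\ge0$, split $\alpha\bm x=\bm y+\bm z$, where
\[ y_v=\max\{\alpha x_v-1,\,0\},\qquad z_v=\min\{\alpha x_v,\,1\}. \]
The sum $y(V)$ is continuous in $\alpha$, vanishes at $\alpha=0$ and tends to infinity. Fix $\alpha$ so that $y(V)=2m/s$. We have $z_v=1$ whenever $y_v>0$, and $0\le z_v\le1$ for all $v$. Therefore
\begin{equation}\label{eq:yz}
\bm y^{\T}\bm z=y(V)=\frac{2m}s,\qquad \bm z^{\T}A\bm z\le2m.
\end{equation}

Since $\bm y+\bm z$ is a multiple of $\bm x$, we can write $\bm y=p\bm x+\bm w$ and $\bm z=q\bm x-\bm w$ with $p,q\in\mathbb R$ and the same vector $\bm w\perp\bm x$. Let $\Phi=\bm y^{\T}A\bm y-b\|\bm y\|^2$. From $A\bm x=\lambda\bm x$ we obtain
\[ \Phi=sp^2+\bm w^{\T}A\bm w-b\|\bm w\|^2,\qquad
\bm z^{\T}A\bm z=\lambda q^2+\bm w^{\T}A\bm w,\qquad
\bm y^{\T}\bm z=pq-\|\bm w\|^2. \]
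As $2\lambda-b=\lambda+s$, these combine into
\begin{equation}\label{eq:identity}
s\Phi+\lambda\,\bm z^{\T}A\bm z-2s\lambda\,\bm y^{\T}\bm z
=(sp-\lambda q)^2+(\lambda+s)\,\bm w^{\T}(A+sI)\bm w\ \ge\ 0.
\end{equation}
By \eqref{eq:yz}, it follows that $s\Phi\ge4m\lambda-2m\lambda=2m\lambda$. The probability vector $\bm y/y(V)$ now gives
\[ L_b(G)\ge\frac{\Phi}{y(V)^2}\ge\frac{2m\lambda}{s}\cdot\frac{s^2}{4m^2}=\frac{\lambda s}{2m}. \]

If equality holds, then $\bm z^{\T}A\bm z=2m$ and both sides of the identity in \eqref{eq:identity} vanish. Without isolated vertices, the first fact forces $\bm z=\bm1$. When $s>|\lambda_n|$, the second forces $\bm w=\bm0$. Then $\bm1=q\bm x$ is an eigenvector, so $G$ is regular.
\end{proof}

To check the hypothesis of Lemma \ref{lem:lower}, we use $2\lambda|\lambda_n|\le\lambda^2+\lambda_n^2\le\operatorname{tr}A^2=2m$. This shows that
\begin{equation}\label{eq:least}
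|\lambda_n|\le\frac m\lambda,\qquad\text{with equality only if }\lambda^2=m.
\end{equation}

\subsection{The structural dichotomy}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Assume that (a) fails, and take any $b$ with $bk_r(G)\le b<\beta$. Then $\lambda-b>\theta\ell$. We claim that
\begin{equation}\label{eq:claim}
L_b(G)\ge\frac{\lambda-b}{\ell}>\theta.
\end{equation}
If $\ell=n$, use the probability vector $\bm x/x(V)$. It has value $(\lambda-b)/x(V)^2$, and $x(V)^2\le n$ by the Cauchy--Schwarz inequality. If $\ell=2m/\lambda$ and $r\ge3$, then $\theta\ge\frac12$, so \eqref{eq:least} gives
\[ \lambda-b>\theta\ell\ge\frac m\lambda\ge|\lambda_n|. \]
In this case \eqref{eq:claim} follows from Lemma \ref{lem:lower}.

Let $H$ have the largest spectral radius among the $K_{r+1}$-free induced subgraphs of $G$. By \eqref{eq:claim} and Lemma \ref{lem:upper}, we have $\lambda(H)>(r+1)b$. Letting $b$ tend to $\beta$ proves (b).
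\end{proof}

The assumption $r\ge3$ is necessary when $\ell=2m/\lambda$.

\begin{example}\label{ex:r2}
Let $G=I_4\vee kK_2$ with $k$ large. Here $m=9k$, $\lambda^2=\lambda+8k$ and $bk(G)=4$. For $r=2$ and $\ell=2m/\lambda$ we get $3\beta=3+6k/\lambda=(\frac3{\sqrt2}+o(1))\sqrt k$, so (a) fails. A triangle-free induced subgraph is contained in $kK_2$ or in a copy of $K_{4,k}$, so its spectral radius is at most $2\sqrt k$. Since $2<\frac3{\sqrt2}$, (b) fails too.
\end{example}

\subsection{The case of equality}

Some irregular graphs attain equality in Theorem \ref{thm:LLN}; see \cite{LLN}. This does not happen for larger cliques.

\begin{proposition}\label{prop:equality}
Let $r$ and $G$ be as in Theorem \ref{thm:main}, where $G$ is not a regular complete $r$-partite graph. The first inequality in \eqref{eq:main} is an equality if and only if
\begin{itemize}
\item[\rm(i)] $G$ is regular;
\item[\rm(ii)] every vertex has $r-1$ or $r$ neighbours in every $(r+1)$-clique; and
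\item[\rm(iii)] every $r$-clique has either $0$ or $bk_r(G)$ common neighbours.
\end{itemize}
\end{proposition}

\begin{proof}
Put $b=bk_r(G)$. Theorem \ref{thm:main} gives $(r+1)b\ge\lambda>0$. So $G$ contains a $K_{r+1}$, and $L_b(G)\le\theta$ by Lemma \ref{lem:upper}. Suppose that $\lambda-b=\theta\cdot2m/\lambda$. Since $\lambda^2>m$, \eqref{eq:least} gives $\lambda-b\ge m/\lambda>|\lambda_n|$. The lower bound in Lemma \ref{lem:lower} equals $\theta$, so it is attained, and $G$ is regular.

We may therefore assume (i), so that $2m/\lambda=n$. For an $(r+1)$-clique $Q$, define $P_v$ as in Lemma \ref{lem:upper} and sum \eqref{eq:count} over $u\in V$. This gives
\[ (r+1)\lambda\le(r-1)n+\sum_{v\in Q}|P_v|\le(r-1)n+(r+1)b. \]
Thus $b=\lambda-\theta n$ exactly when both inequalities are tight for every $Q$. For the first inequality this is (ii), and for the second it is (iii).
\end{proof}

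\section{Proofs of Theorems \ref{thm:dense} and \ref{thm:order}}\label{sec:order}

For Theorem \ref{thm:dense}, we use a smaller penalty and a heaviest $r$-clique.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Put $b=bk_r(G)/r$. If the bound fails, then
\[ \lambda-b>\Big(1-\frac1r\Big)\frac{2m}\lambda\ge\frac m\lambda\ge|\lambda_n|, \]
so $L=L_b(G)>1-\frac1r$ by Lemma \ref{lem:lower}. Let $\bm y$ attain $L$, with support $U$. Equation \eqref{eq:KKT} holds for a maximizer with any value of $b$, and $U$ contains an $r$-clique by Lemma \ref{lem:MS}. Choose an $r$-clique $R\subseteq U$ with $y(R)$ maximum, and let $P$ be its common neighbourhood in $G$. By maximality, $y_u\le y_v$ for all $u\in P$ and $v\in R$. Hence $y(P)\le|P|\,y(R)/r\le b\,y(R)$. A vertex outside $P$ has at most $r-1$ neighbours in $R$, so
\[ rL+b\,y(R)=\sum_{v\in R}y(N(v))\le r-1+y(P)\le r-1+b\,y(R). \]
This contradicts $L>1-\frac1r$. Finally, for the complete multipartite graph with $k\ge r$ parts of size $t$, both sides of the bound equal $(k-r)t$.
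\end{proof}

When $r\nmid n$, the Tur\'an graph lies slightly below the thresholds in \eqref{eq:WN}. The dichotomy covers this gap because its subgraph $H$ is induced.

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Tur\'an's theorem or its spectral form \cite{Nik07}, the graph $G$ contains a $K_{r+1}$. Let $n\equiv j\pmod r$ with $0\le j<r$, so that $2e(T_{n,r})=(1-\frac1r)n^2-\frac{j(r-j)}r$. Either hypothesis implies $\lambda\ge2e(T_{n,r})/n$. Hence
\begin{equation}\label{eq:beta}
\beta:=\lambda-\theta n\ge cn-\frac{j(r-j)}{rn},
\end{equation}
and this inequality is strict if $e(G)>e(T_{n,r})$ or $\lambda(G)>\lambda(T_{n,r})$.

Suppose that $bk_r(G)<\beta$, and let $H$ be given by Theorem \ref{thm:dichotomy} with $\ell=n$. The first bound in \eqref{eq:WN} yields
\[ |V(H)|\ge\frac{r}{r-1}\lambda(H)\ge\frac\beta c\ge n-\frac{r+1}{r-1}\cdot\frac{j(r-j)}n\ge n-\frac34, \]
where we used $j(r-j)\le r^2/4\le n/4$. So $H=G$, although $H$ is $K_{r+1}$-free. This contradiction shows that $bk_r(G)\ge\beta$.

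If $j=0$, the remaining bounds follow from \eqref{eq:beta}. Let $j\ge1$, and suppose that $bk_r(G)\le cn$. Then
\[ D=r(r+1)\big(cn-bk_r(G)\big)=(r-1)n-r(r+1)\,bk_r(G) \]
is a nonnegative integer congruent to $-j$ modulo $r$, so $D\ge r-j$. On the other hand, \eqref{eq:beta} gives $D\le(r+1)j(r-j)/n<r-j$, because $(r+1)j\le r^2-1<n$. Hence $bk_r(G)>cn$ whenever $j\ge1$. Sharpness is shown by Example \ref{ex:strict}.
\end{proof}

The first assertion of Theorem \ref{thm:order} needs some lower bound on $n$. For $r\ge6$, the join of three copies of $C_5$ and $r-5$ copies of $I_2$ has $n=2r+5$ vertices and exactly $e(T_{n,r})$ edges, but $bk_r=2<cn$.

\section{Applications}\label{sec:app}

\subsection{Stability}

Just below either threshold, a graph still has a generalized book of nearly the same size, unless an induced subgraph containing almost all of it is $K_{r+1}$-free.

\begin{cor}\label{cor:stab-m}
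Let $r\ge3$ and $0\le\varepsilon<\frac1r$. If $m\ge1$ and $(1+\varepsilon)\lambda^2\ge(1-\frac1r)2m$, then $bk_r(G)\ge(1-r\varepsilon)\frac{\lambda}{r+1}$, or $G$ has a $K_{r+1}$-free induced subgraph with at least $(1-(2r+1)\varepsilon)m$ edges.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:dichotomy} with $\ell=2m/\lambda$. The hypothesis gives $(r+1)\beta\ge(1-r\varepsilon)\lambda$. In case (b), the second bound in \eqref{eq:WN} yields
\[ e(H)\ge\frac{r\lambda(H)^2}{2(r-1)}\ge\frac{(1-r\varepsilon)^2}{1+\varepsilon}\,m\ge\big(1-(2r+1)\varepsilon\big)m. \qedhere \]
\end{proof}

\begin{cor}\label{cor:stab-n}
Let $r\ge2$ and $0\le\varepsilon<\frac1{r+1}$. If $\lambda\ge(1-\varepsilon)(1-\frac1r)n$, then $bk_r(G)\ge(1-(r+1)\varepsilon)cn$, or $G$ can be made $K_{r+1}$-free by deleting at most $(r+1)\varepsilon n$ vertices.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:dichotomy} with $\ell=n$. Now $\beta\ge(1-(r+1)\varepsilon)cn$, and in case (b) the first bound in \eqref{eq:WN} gives $|V(H)|\ge\beta/c$.
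\end{proof}

For instance, a graph with $m\ge(\frac14-\alpha)n^2$, where $0\le\alpha<\frac1{12}$, has a book of size at least $(\frac16-2\alpha)n$ or a triangle-free induced subgraph on at least $(1-12\alpha)n$ vertices. The stability theorem of Bollob\'as and Nikiforov \cite{BN05} has errors of order $\alpha^{1/3}$ in both places, although its subgraph is also bipartite and has large minimum degree. Spectral stability results for $r=2$ in terms of edit distance appear in \cite{LLN}.

\subsection{Exact thresholds for forbidden generalized books}

Theorem \ref{thm:LLZ} bounds the spectral radius of graphs without a given generalized book once $m$ is large. A theorem of Simonovits \cite{Sim} bounds their size once $n$ is large. We can now say how large.

\begin{cor}
Let $k\ge1$, and let $G$ be $B_{r,k+1}$-free.
\begin{itemize}
\item[\rm(a)] If $r\ge3$, $G$ has no isolated vertices and $m>\frac{r(r+1)^2}{2(r-1)}k^2$, then $\lambda^2<(1-\frac1r)2m$ unless $G$ is a regular complete $r$-partite graph.
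\item[\rm(b)] If $r\ge2$, $n\ge r^2$ and $n>\frac{r(r+1)}{r-1}k$, then $e(G)<e(T_{n,r})$ and $\lambda(G)<\lambda(T_{n,r})$ unless $G=T_{n,r}$.
\end{itemize}
When $r(r-1)$ divides $k$, neither of the thresholds involving $k$ can be lowered.
\end{cor}

\begin{proof}
Substitute $bk_r(G)\le k$ into Theorems \ref{thm:main} and \ref{thm:order}. For $k=r(r-1)t$, the graph $G_{r^2,t}$ is $B_{r,k+1}$-free and its size and order equal the two thresholds. It is regular of degree $(1-\frac1r)n$ and contains a $K_{r+1}$, so it violates both conclusions.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\noindent\textbf{Intermediate densities.}
For odd $r$, Theorem \ref{thm:main} and Example \ref{ex:join} determine the least value of $bk_r(G)/\lambda$ at every rational value of $\lambda^2/2m$ in $(1-\frac1r,1-\frac1{r+1}]$. For even $r$, we have shown sharpness only at the two ends of this interval and at the values $\frac{r(q-1)}{(r+1)q}$ from Example \ref{ex:product}.

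\begin{problem}
For even $r$, how small can $bk_r(G)/\lambda$ be at the other values of $\lambda^2/2m$ in this interval?
\end{problem}

\noindent\textbf{Joints.}
Erd\H{o}s \cite{Erd} proved that more than $e(T_{n,r})$ edges force $\Omega_r(n^{r-1})$ copies of $K_{r+1}$ on one edge; see \cite{BN08} for a better constant and \cite{LLZ} for the edge-spectral version. Our argument does not determine the best constant there. For $r=3$, Example \ref{ex:strict} has $n=36t$, and each of its edges lies in $(42+o(1))t^2=(\frac7{216}+o(1))n^2$ copies of $K_4$.

\begin{problem}
Does every $n$-vertex graph with more than $n^2/3$ edges have an edge in at least $(\frac7{216}-o(1))n^2$ copies of $K_4$?
\end{problem}

Table \ref{tab} compares the sharp lower bounds for ordinary and generalized books.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lcc}
\toprule
Hypothesis & $r=2$ & $r\ge3$ (this paper)\\
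\midrule
$e(G)>e(T_{n,r})$, $n\ge r^2$ & $\frac n6$ \cite{KN} & $\frac{r-1}{r(r+1)}n$\\
$\lambda>\lambda(T_{n,r})$, $n\ge r^2$ & $\lambda-\frac n3$ \cite{LLN} & $\lambda-\frac{r-1}{r+1}n$\\
$\lambda^2>(1-\frac1r)2m$ & $\frac\lambda3$ \cite{ZYZZ} & $\frac\lambda{r+1}$\\
$\lambda^2>(1-\frac1r)2m$ & $\lambda-\frac{2m}{3\lambda}$ \cite{LLN} & $\lambda-\frac{r-1}{r+1}\cdot\frac{2m}\lambda$\\
$m\ge1$ & $2\lambda-\frac{2m}\lambda$ \cite{LLN} & $r\lambda-(r-1)\frac{2m}\lambda$\\
\bottomrule
\end{tabular}
\caption{Sharp lower bounds on $bk_r(G)$.}\label{tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{BN05} B. Bollob\'as and V. Nikiforov, Books in graphs, \emph{European J. Combin.} 26 (2005), 259--270.

\bibitem{BN08} B. Bollob\'as and V. Nikiforov, Joints in graphs, \emph{Discrete Math.} 308 (2008), 9--19.

\bibitem{Bom} I. M. Bomze, Evolution towards the maximum clique, \emph{J. Global Optim.} 10 (1997), 143--164.

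\bibitem{CLT} H. Chen, Y. Li and Q. Tang, Supersaturation in Nosal graphs: Triangles and books, arXiv:2607.16746.

\bibitem{Erd} P. Erd\H{o}s, On the number of complete subgraphs and circuits contained in graphs, \emph{\v{C}asopis P\v{e}st. Mat.} 94 (1969), 290--296.

\bibitem{EFG} P. Erd\H{o}s, R. J. Faudree and E. Gy\H{o}ri, On the book size of graphs with large minimum degree, \emph{Studia Sci. Math. Hungar.} 30 (1995), 25--46.

\bibitem{KN} N. Khad\v{z}iivanov and V. Nikiforov, Solution of a problem of P. Erd\H{o}s about the maximum number of triangles with a common edge in a graph, \emph{C. R. Acad. Bulgare Sci.} 32 (1979), 1315--1318.

\bibitem{LLZ} Y. Li, H. Liu and S. Zhang, More on Nosal's spectral theorem: Books and $4$-cycles, \emph{J. Combin. Theory Ser. B} 179 (2026), 219--249; arXiv:2508.14366.

\bibitem{LLN} Y. Li, L. Liu and B. Ning, The spectral Erd\H{o}s book theorem: sharp bounds and stability, arXiv:2609.20225.

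\bibitem{LLF} Y. Li, W. Liu and L. Feng, A survey on spectral conditions for some extremal graph problems, \emph{Adv. Math. (China)} 51 (2022), 193--258.

\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Nik02} V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, \emph{Combin. Probab. Comput.} 11 (2002), 179--189.

\bibitem{Nik06} V. Nikiforov, Walks and the spectral radius of graphs, \emph{Linear Algebra Appl.} 418 (2006), 257--268.

\bibitem{Nik07} V. Nikiforov, Bounds on graph eigenvalues II, \emph{Linear Algebra Appl.} 427 (2007), 183--189.

\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.

\bibitem{Wil} H. S. Wilf, Spectral bounds for the clique and independence numbers of graphs, \emph{J. Combin. Theory Ser. B} 40 (1986), 113--117.

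\bibitem{ZLL} M. Zhai, R. Li and Z. Lou, Advances on two spectral conjectures regarding booksize of graphs, arXiv:2601.10163.

\bibitem{ZL} M. Zhai and H. Lin, A strengthening of the spectral chromatic critical edge theorem: Books and theta graphs, \emph{J. Graph Theory} 102 (2023), 502--520.

\bibitem{ZYZZ} X. Zhao, L. You, J. Zeng and X. Zhang, Two problems on booksize and triangular edges in Nosal graphs, arXiv:2607.15071.

\end{thebibliography}

\end{document}
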